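\documentclass[12pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{propintro}[thmintro]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}

\title{The max-inequality for spectral invariants via a Mayer--Vietoris sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the local-to-global inequality of Buhovsky and Tanny for spectral invariants of non-negative, disjointly supported Hamiltonians on closed semipositive symplectic manifolds. The proof adapts a Mayer--Vietoris argument of Varolgunes, and needs neither crossing-energy estimates nor spectral killers. It shows that the hypothesis on the widths of collars around the supports can be dropped. Independently, we give a short proof of the Buhovsky--Tanny energy dichotomy.
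\end{abstract}

\section{Introduction and results.}
Let $(M^{2n},\omega)$ be a closed symplectic manifold. The spectral invariant $c(F;a)$ of Schwarz and Oh \cite{Sch,Oh05} is the lowest action level at which a quantum homology class $a\neq0$ appears in the Floer complex of a Hamiltonian $F:M\times S^1\to\R$. Floer trajectories travel through all of $M$, so it is not clear how this number behaves when $F$ is a sum of Hamiltonians $F_1,\dots,F_L$ supported in pairwise disjoint subsets of $M$. Upper bounds for such sums were found in \cite{Pol,Sey,Ish}. For supports in incompressible Liouville domains of an aspherical manifold, Humili\`ere, Le Roux and Seyfaddini \cite{HLS} obtained the formula $c(F;[M])=\max_ic(F_i;[M])$, and Ganor and Tanny \cite{GT} obtained an inequality for the other classes. Tanny \cite{Tan} treated certain domains with contact-type boundary in rational manifolds.

Buhovsky and Tanny \cite{BT} removed both the contact-type condition and rationality. They assume that $M$ is \emph{semipositive}, meaning that no $A\in\pi_2(M)$ has $\omega(A)>0$ and $3-n\le c_1(A)<0$, and prove the \emph{max-inequality}
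\begin{equation}\label{eq:ineq}
c\Big(\sum_iF_i\,;\,a_1*\cdots*a_L\Big)\le\sum_i\val(a_i)+\max_i\big\{c(F_i;a_i)-\val(a_i)\big\}.
\end{equation}
In their theorem the $F_i$ are non-negative and are supported in domains $V_i$ which remain disjoint after collars $N_i$ are attached. Moreover, $c(F_i;a_i)-\val(a_i)$ must be smaller than the \emph{Floer width} $w(N_i)$, a lower bound for the energy of certain trajectories that cross $N_i$. Their proof establishes this energy bound, uses it to confine continuation trajectories and to find a representative of $a_i$ with low action outside $V_i$, and then constructs a spectral killer in the sense of \cite{Sey}.

The purpose of this paper is to prove \eqref{eq:ineq} without controlling where trajectories go. As a result, the widths disappear from the statement.

\subsection{The max-formula and the max-inequality.}

\begin{thmintro}\label{thm:max}
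Let $(M,\omega)$ be closed and semipositive, and let $F_1,\dots,F_L$ be non-negative Hamiltonians supported in pairwise disjoint subsets of $M$. Then for every non-zero $a\in QH_*(M)$,
\begin{equation}\label{eq:formula}
c\Big(\sum_iF_i\,;\,a\Big)=\max_i c(F_i;a).
\end{equation}
Consequently, \eqref{eq:ineq} holds for all $a_1,\dots,a_L\in QH_*(M)$ with non-zero product.
\end{thmintro}

If the product vanishes, the left side of \eqref{eq:ineq} is $-\infty$ by convention. Thus Theorem~\ref{thm:max} contains the theorem of \cite{BT}. Like that theorem, it leaves open whether \eqref{eq:ineq} holds for Hamiltonians that change sign.

The finite-dimensional model explains the proof. For disjointly supported functions $F_1,F_2\geq0$ and $\lambda>0$, the sets $\{F_1<\lambda\}$ and $\{F_2<\lambda\}$ cover $M$ and intersect in $\{F_1+F_2<\lambda\}$. By the Mayer--Vietoris sequence, a homology class of $M$ that is represented in both sets is represented in their intersection. The Floer-theoretic counterpart is the following.

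\begin{propintro}\label{prop:MV}
Let $F_1,F_2$ be as in Theorem~\ref{thm:max} and let $\delta>0$. There are regular Hamiltonians $H_-,K_1,K_2,H_+$, uniformly $\delta$-close to $0,F_1,F_2,F_1+F_2$ respectively, and an exact sequence of chain complexes
\[
0\longrightarrow CF(H_+)\overset{\widetilde\Phi}{\longrightarrow}CF(K_1)\oplus CF(K_2)\overset{\Psi}{\longrightarrow}CF(H_-)\longrightarrow0
\]
with the following properties.
\begin{itemize}
\item $\widetilde\Phi$ preserves action, and its components are chain homotopic to continuation maps.
\item $\Psi(\beta_1,\beta_2)=\Psi_1\beta_1-\Psi_2\beta_2$ for continuation maps $\Psi_i$ that do not increase action.
\item $\Psi$ has an action-preserving linear right inverse $R$, which need not be a chain map.
\end{itemize}
\end{propintro}

We choose the four Hamiltonians so that $K_1$ and $K_2$ together have exactly the same periodic orbits as $H_+$ and $H_-$ together. Up to terms of lower action, the continuation maps are then an inclusion and a projection, and a geometric series takes care of the lower terms.

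\begin{rem}[Sources of the argument]
The idea just described, of proving exactness by matching orbits and keeping only the continuation solutions that preserve action, is due to Varolgunes \cite{Var}. He used it to prove a Mayer--Vietoris property for relative symplectic cohomology; an earlier sequence of this kind is in \cite{CO}, and applications to heavy sets are in \cite{DGPZ,MSV}. We quote no result from these papers, and prove Proposition~\ref{prop:MV} directly with classical transversality. Two other devices come from \cite{BT}: separating the supports by a function of small slope, and correcting a cycle by means of the small boundary depth of a Hamiltonian close to zero. Our contribution is the observation that, combined with Varolgunes' idea, they give \eqref{eq:formula}.
\end{rem}

\subsection{The energy dichotomy.}
The energy bound that defines $w(N)$ plays no role in our proof of Theorem~\ref{thm:max}. Since it is of independent interest, we reprove it in Section~\ref{sec:energy}. Let $V$ be an open set with smooth boundary in any closed symplectic manifold $M$, let $N\cong[0,1]\times\partial V$ be a collar of $\partial V$ in $M\setminus V$, and put $\widehat V=V\cup N$. Fix a compatible almost complex structure $J$.

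\begin{thmintro}[Buhovsky--Tanny]\label{thm:energy}
Suppose that $h:N\to\R$ is smooth, has no critical points, and equals $0$ on $\partial V$ and $1$ on $\partial\widehat V$. There are $\varepsilon_0,C>0$ with the following property. Let $0<\varepsilon<\varepsilon_0$, let $H$ be a homotopy of Hamiltonians that equals $\varepsilon h+\beta(s,t)$ on $N$, and let $u$ be a Floer trajectory of $(H,J)$ from $x_-$ to $x_+$ that meets both $V$ and $M\setminus\widehat V$. Then $E(u)\ge C$, unless $x_-\subset M\setminus\widehat V$ and $x_+\subset V$.
\end{thmintro}

\subsection{Application to displaceable supports.}
Suppose that the $F_i$, now of arbitrary sign, are supported in pairwise disjoint open sets $U_i$ with displacement energies $e(U_i)$. Choose $G_i\ge\max\{F_i,0\}$ supported in $U_i$. Monotonicity, Theorem~\ref{thm:max} and the energy-capacity inequality $c(G_i;[M])\le e(U_i)$ \cite{Ush10} give
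\[
c\Big(\sum_iF_i\,;[M]\Big)\le\max_ic(G_i;[M])\le\max_ie(U_i).
\]
Estimates of this form are the input to the lower bounds of \cite{Pol,Sey} for the Poisson bracket invariant of a cover in terms of its degree. On a semipositive manifold, this input therefore requires no assumption on the shapes of the sets or on the distances between them.

\section{Preliminaries}\label{sec:prelim}
This section lists the standard facts used in the proof of Theorem~\ref{thm:max}. We follow the conventions of \cite{BT} and the construction of Floer homology in \cite{HS}; see also \cite[Chapter 12]{MS}. In Sections~\ref{sec:prelim}--\ref{sec:touch}, $M$ is semipositive and $J$ is a fixed generic compatible almost complex structure. A \emph{sphere} means a non-constant $J$-holomorphic sphere.

\subsection{The Floer complex and its norm.}
Define $X_H$ by $\omega(X_H,\cdot)=-dH$. Let $\cP(H)$ be the set of contractible $1$-periodic orbits of $X_H$, called simply \emph{orbits}. The action of a capped orbit is $\cA_H(x,D)=\int_0^1H(x(t),t)\,dt-\int_D\omega$. Floer trajectories are the solutions $u:\R\times S^1\to M$ of
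\[
\partial_su+J(\partial_tu-X_H)=0
\]
that converge to periodic orbits $x_\pm$ as $s\to\pm\infty$. Their energy is $E(u)=\int|\partial_su|^2\,ds\,dt$.

A Hamiltonian is \emph{regular} if
\begin{enumerate}[label=(\roman*)]
\item its orbits are non-degenerate and avoid the spheres with $c_1\le1$;
\item its trajectories are cut out transversally, and those of index at most $2$ avoid the spheres with $c_1=0$ (which sweep out a set of codimension $4$).
\end{enumerate}
Regular Hamiltonians are $C^\infty$-dense. More precisely, (i) is a generic condition, and a Hamiltonian satisfying (i) becomes regular after an arbitrarily $C^\infty$-small perturbation whose $2$-jet vanishes along its orbits \cite[Section 3]{HS}.

For regular $H$, the complex $CF(H)$ consists of the formal sums of capped orbits, with coefficients in the ground field, that have finitely many terms above each action level. It is a free module of finite rank over the Novikov ring $\Lambda$. The action $\cA(\alpha)$ of a chain is the largest action of its terms, and the action of a pair of chains is the larger of their actions. Then
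\[
\|\alpha\|:=e^{\cA(\alpha)}
\]
is a complete norm satisfying $\|\alpha+\beta\|\le\max\{\|\alpha\|,\|\beta\|\}$. We use the associated operator norm on $\Lambda$-linear maps. As there are finitely many orbits, a map that strictly lowers the action of every capped orbit has norm less than $1$. In particular $\|\partial\|<1$. If $\|T-\id\|<1$, then $T$ is an isometric isomorphism with inverse $\sum_{k\ge0}(\id-T)^k$, and $\|T^{-1}-\id\|<1$.

\subsection{Continuation maps.}
Let $H_s$ be a homotopy from a regular Hamiltonian $H$ to a regular Hamiltonian $K$, independent of $s$ for large $|s|$. It is \emph{regular} if its trajectories are cut out transversally and those of index at most $1$ avoid the spheres with $c_1=0$. Counting the trajectories of index $0$ then defines the continuation map $CF(H)\to CF(K)$. This chain map respects the identifications of both homologies with $QH_*(M)$. Each trajectory satisfies
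\begin{equation}\label{eq:energy}
\cA_H(x_-,D)-\cA_K(x_+,D\#u)=E(u)-\int(\partial_sH_s)(u(s,t),t)\,ds\,dt.
\end{equation}
Hence the continuation map of a \emph{monotone} homotopy, one with $\partial_sH_s\le0$, has norm at most $1$.

Suppose that $T,T':CF(H)\to CF(K)$ are compositions of monotone continuation maps. Then for every $\eta>0$ there is a $\Lambda$-linear map $S$ with
\begin{equation}\label{eq:homotopy}
T-T'=\partial S+S\partial,\qquad\|S\|\le e^\eta.
\end{equation}
This is the usual chain homotopy from the proof of invariance \cite{HS}; see \cite[Section 2]{Ush11} for its effect on the filtration. The bound comes from \eqref{eq:energy}: concatenations and convex combinations of monotone homotopies are monotone, and a small generic perturbation of the interpolating family changes the last integral by at most $\eta$.

\subsection{Spectral invariants and boundary depth.}
For regular $H$, the number $c(H;a)$ is the infimum of the actions of the cycles representing $a$. It extends by continuity to all Hamiltonians and has the following properties \cite{Oh05,MS}:
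\begin{itemize}
\item (stability) $c(H;a)-c(K;a)\le\max(H-K)$; in particular $c(\cdot\,;a)$ is monotone;
\item (subadditivity) $c(H\#K;a*b)\le c(H;a)+c(K;b)$, where $H\#K=H+K\circ(\varphi_H^t)^{-1}$;
\item (identity) $c(0;a)=\val(a)$, the Novikov valuation of $a$.
\end{itemize}
Finally, the boundary depth of $H$ is at most $\max H-\min H$, by \cite[Proposition 8.8]{Oh09} or \cite[Theorem 1.1(iii)]{Ush11}. That is, for any $b>\max H-\min H$, a boundary in $CF(H)$ of action at most $\lambda$ has a primitive of action at most $\lambda+b$.

\section{The exact sequence and the max-inequality}
We first show that Proposition~\ref{prop:MV} implies the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:max}]
By induction it suffices to prove \eqref{eq:formula} for $L=2$, and monotonicity gives the inequality $\ge$. For the converse, fix $\delta>0$ and apply Proposition~\ref{prop:MV}. Let $\lambda>\max_ic(K_i;a)$, and choose cycles $\beta_i\in CF(K_i)$ of action at most $\lambda$ that represent $a$. Put $\beta=(\beta_1,\beta_2)$.

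The cycle $\Psi\beta$ has action at most $\lambda$ and represents $a-a=0$. Since $|H_-|\le\delta$, the bound on boundary depth gives $\Psi\beta=\partial\xi$ with $\cA(\xi)\le\lambda+3\delta$. Then $\beta-\partial R\xi$ is a cycle in $\ker\Psi$. By exactness,
\[
\beta-\partial R\xi=\widetilde\Phi\alpha
\]
for a cycle $\alpha\in CF(H_+)$, and $\cA(\alpha)\le\lambda+3\delta$ because $R$ and $\widetilde\Phi$ preserve action. The first component of this equation shows that continuation sends $[\alpha]$ to $[\beta_1]$, so $\alpha$ represents $a$. Thus $c(H_+;a)\le\max_ic(K_i;a)+3\delta$. Letting $\delta\to0$ and using stability proves \eqref{eq:formula}.

Now take $a=a_1*\cdots*a_L$. Subadditivity, applied to $F_i=0\#\cdots\#F_i\#\cdots\#0$, gives
\[
c(F_i;a)\le c(F_i;a_i)+\sum_{j\ne i}\val(a_j).
\]
Substituting this into \eqref{eq:formula} yields \eqref{eq:ineq}.
\end{proof}

\section{The Floer complexes of touching Hamiltonians}\label{sec:touch}
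In this section we prove Proposition~\ref{prop:MV}. Two lemmas are needed: one computes the leading term of a continuation map, and the other constructs the four Hamiltonians. Fix a smooth function $b:\R\to[0,1]$ with $b=1$ on $(-\infty,0]$, $b=0$ on $[1,\infty)$, and $b'<0$ in between.

\begin{defin}
Let $H\ge K$ be regular Hamiltonians and let $Q\subset\cP(H)\cap\cP(K)$. We say that $H$ \emph{touches $K$ along $Q$} if
\begin{enumerate}[label=(\alph*)]
\item the set $\{H=K\}\subset M\times S^1$ is the union of the graphs of the orbits in $Q$;
\item for each $x\in Q$, the Floer equation of the homotopy $K+b(s)(H-K)$ has invertible linearization at the \emph{stationary} solution $u(s,t)=x(t)$.
\end{enumerate}
\end{defin}

\begin{lemma}\label{lem:leading}
If $H$ touches $K$ along $Q$, there is a monotone continuation map $\Phi:CF(H)\to CF(K)$ with $\|\Phi-\pi_Q\|<1$. Here $\pi_Q$ sends a capped orbit $(x,D)$ to $\pm(x,D)$ if $x\in Q$, and to $0$ otherwise.
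\end{lemma}

\begin{proof}
Consider the homotopies
\[
H_s=K+\big(b(s)+k\big)(H-K),
\]
where $k$ is a $C^\infty$-small function supported in $M\times S^1\times[\frac13,\frac23]$. They are monotone, and $\partial_sH_s<0$ on the open set $O=\{H>K\}\times(\frac13,\frac23)$. Since $H-K$ and its differential vanish along $Q$, the stationary solutions persist. By (b) they are cut out transversally and have index $0$, and by (i) they avoid the spheres with $c_1=0$.

The graph of every other trajectory $u$ meets $O$. Otherwise, by (a), $u$ would agree with a stationary solution on $(\frac13,\frac23)\times S^1$, and hence everywhere by unique continuation \cite{FHS}.

The perturbation is unconstrained in $O$, so the standard transversality argument applies to all non-stationary trajectories. Indeed, an element of the cokernel of the universal linearized operator vanishes on the open set where the graph of $u$ lies in $O$, and therefore vanishes identically. The same reasoning on the once-punctured cylinder shows that evaluation at a point is a submersion from the universal moduli space to $M$. By the Sard--Smale theorem, for generic $k$ all trajectories are cut out transversally, and those of index at most $1$, which sweep out at most $3$ dimensions, avoid the spheres with $c_1=0$. Fix such a $k$ and let $\Phi$ be the continuation map.

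The stationary solutions contribute $\pi_Q$ to $\Phi$. Every other trajectory meets $O$, so it strictly lowers action by \eqref{eq:energy}.
\end{proof}

For $i\in\{1,2\}$ write $i'=3-i$.

\begin{lemma}\label{lem:four}
Let $F_1,F_2\ge0$ have disjoint supports and let $\delta>0$. There are regular Hamiltonians $H_-,K_1,K_2,H_+$, uniformly $\delta$-close to $0,F_1,F_2,F_1+F_2$, and partitions $\cP(H_\pm)=Q_1^\pm\sqcup Q_2^\pm$, such that for $i=1,2$,
\[
\cP(K_i)=Q_i^+\sqcup Q_{i'}^-,
\]
$H_+$ touches $K_i$ along $Q_i^+$, and $K_i$ touches $H_-$ along $Q_{i'}^-$.
\end{lemma}

\begin{proof}
Choose a smooth $f:M\to\R$ with no critical values in $[-1,1]$ such that
\[
\supp F_1\subset U_1:=\{f<-1\},\qquad\supp F_2\subset U_2:=\{f>1\}.
\]
To find one, rescale a function separating the supports about a regular value. Fix smooth functions $\chi_i:M\to[0,1]$ equal to $1$ on $U_i$ and to $0$ on $U_{i'}$.

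The compact set $Z=\{|f|\le1\}$ is invariant under the flow of $X_f$ and contains no zeros of $X_f$. So for small $\varepsilon>0$ it contains no $1$-periodic orbits of $\varepsilon f$. The Hamiltonians
\[
\varepsilon f,\qquad\varepsilon f+F_1,\qquad\varepsilon f+F_2,\qquad\varepsilon f+F_1+F_2
\]
agree near $Z$, so none of their orbits meets $Z$. By compactness, the same holds for all Hamiltonians sufficiently $C^2$-close to these four.

Choose regular Hamiltonians $H_-=\varepsilon f+k_-$ and $H_+=\varepsilon f+F_1+F_2+k_+$, where $k_-<0<k_+$ are $C^2$-small. Since $F_1,F_2\geq0$, we have $H_-<H_+$. Each orbit of $H_\pm$ lies in $U_1$ or in $U_2$; let $Q_i^\pm$ be the set of those in $U_i$. The Hamiltonian
\[
G_i=\chi_iH_++(1-\chi_i)H_-
\]
is $C^2$-close to $\varepsilon f+F_i$, so its orbits avoid $Z$ too. It equals $H_+$ on $U_i$ and $H_-$ on $U_{i'}$. Therefore $\cP(G_i)=Q_i^+\sqcup Q_{i'}^-$, and $G_i$ satisfies condition (i).

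It remains to push $G_i$ off $H_\pm$ away from its orbits and to make it regular. Let $\rho(y,t)$ be a smooth function on $M\times S^1$ that equals $\operatorname{dist}(y,x(t))^2$ near the graph of each $x\in\cP(G_i)$ and is positive off these graphs. For small $\tau>0$ we have $H_-+\tau\rho\le H_+-\tau\rho$, and
\[
G_i'=\chi_i(H_+-\tau\rho)+(1-\chi_i)(H_-+\tau\rho)
\]
lies between these two functions. A $C^2$-small perturbation whose differential vanishes along the orbits of a non-degenerate Hamiltonian preserves the set of orbits and their non-degeneracy. Hence $G_i'$ satisfies (i), and there is a regular $K_i$ with $\cP(K_i)=\cP(G_i)$ such that $K_i-G_i'$ is arbitrarily $C^2$-small and has vanishing $2$-jet along the orbits. By Taylor's theorem we may assume $|K_i-G_i'|\le\tau\rho/2$. Then
\[
H_-+\tau\rho/2\le K_i\le H_+-\tau\rho/2,\qquad\text{and}\qquad K_i=G_i\ \text{ on }\{\rho=0\}.
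\]
Since $H_-<H_+$, this gives (a) for both pairs. As $\tau\to0$ and $K_i-G_i'\to0$, the operators in (b) converge in norm to the translation-invariant operators of non-degenerate orbits of $H_\pm$. These are invertible \cite[Lemma 2.4]{Sal}, so (b) holds as well. Finally, all the perturbations above can be chosen with total $C^0$-size less than $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:MV}]
Take the Hamiltonians of Lemma~\ref{lem:four}, and write $C_\pm=CF(H_\pm)$ and $C=CF(K_1)\oplus CF(K_2)$. Lemma~\ref{lem:leading} provides monotone continuation maps $\Phi_i:C_+\to CF(K_i)$ and $\Psi_i:CF(K_i)\to C_-$. Put $\Phi=(\Phi_1,\Phi_2)$ and $\Psi(\beta_1,\beta_2)=\Psi_1\beta_1-\Psi_2\beta_2$.

The generators of $C$ are those of $C_+$ together with those of $C_-$, and they have the same actions. So $C=C_+\oplus C_-$ as normed $\Lambda$-modules. Denote the inclusions by $\iota_\pm$ and the projection to $C_-$ by $\pi_-$. After absorbing signs into this identification, Lemma~\ref{lem:leading} says that
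\[
\|\Phi-\iota_+\|<1,\qquad\|\Psi-\pi_-\|<1.
\]
In particular $\|\Psi\iota_--\id\|<1$. Hence $R:=\iota_-(\Psi\iota_-)^{-1}$ is a right inverse of $\Psi$ with $\|R-\iota_-\|<1$.

By \eqref{eq:homotopy}, $\Psi\Phi=\Psi_1\Phi_1-\Psi_2\Phi_2=\partial S+S\partial$ with $\|S\|\le e^\eta$. Choose $\eta$ so small that $e^\eta\|\partial\|<1$ for the differentials of both $C$ and $C_+$, and set
\[
\widetilde\Phi:=\Phi-\partial RS-RS\partial.
\]
This is a chain map homotopic to $\Phi$, and $\|\widetilde\Phi-\iota_+\|<1$. Since $\Psi$ is a chain map and $\Psi R=\id$, we also have $\Psi\widetilde\Phi=0$.

The map $C_+\oplus C_-\to C$ given by $(\alpha,\xi)\mapsto\widetilde\Phi\alpha+R\xi$ is at distance less than $1$ from the identity, so it is an isometric isomorphism. Its composition with $\Psi$ is $(\alpha,\xi)\mapsto\xi$. Thus the sequence is exact, and $\widetilde\Phi$ and $R$ preserve action.
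\end{proof}

This completes the proof of Theorem~\ref{thm:max}.

\section{The energy of trajectories that cross a collar}\label{sec:energy}
Here we prove Theorem~\ref{thm:energy}; the section is independent of the previous two. As in \cite{BT}, we follow the mean value of $h$ along the trajectory, and treat the remaining case by Hein's method \cite{Hein} of applying monotonicity to the graph. The argument is shorter because the error of order $\varepsilon^2$ is absorbed by the gradient term of order $\varepsilon$, and because the loops $u(s,\cdot)$ are sorted by energy rather than by position.

We use Sikorav's monotonicity lemma \cite[Proposition 4.3.1(ii)]{Sik} in the following form. Give $W=\R\times S^1\times M$ the product metric and the symplectic form $\Omega=ds\wedge dt+\omega$. There are $r_0,c_0>0$ such that, for every almost complex structure $\widetilde J$ on $W$ with $\Omega(v,\widetilde Jv)\ge\frac12|v|^2$, a properly embedded $\widetilde J$-holomorphic curve in a ball of radius $r\le r_0$ that passes through the center has area at least $c_0r^2$.

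\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Since $h$ has no critical points, $0<h<1$ in the interior of $N$. Extend $h$ by $0$ on $V$ and by $1$ outside $\widehat V$. The extension is Lipschitz with constant $\ell=\max_N|\nabla h|$. On $N$, write the $1$-form $\theta=dh\circ J$ as a finite sum $\sum p_k\,dq_k$. For every loop $\gamma$ in $N$,
\[
\Big|\int_\gamma\theta\Big|=\Big|\sum_k\int_\gamma\big(p_k-p_k(\gamma(0))\big)\,dq_k\Big|\le\kappa\int_0^1|\dot\gamma|^2dt,\qquad\kappa:=\sum_k\max|dp_k|\max|dq_k|.
\]
Set $\varepsilon_0=\min\{1/(2\kappa),1/\ell\}$, and define
\[
\varphi(s)=\int_0^1h(u(s,t))\,dt,\qquad e(s)=\int_0^1|\partial_su(s,t)|^2\,dt.
\]
On $N$ the Floer equation reads $\partial_tu=J(\partial_su+\varepsilon\nabla h)$. So whenever $u(s,S^1)\subset N$,
\begin{equation}\label{eq:mean}
\begin{aligned}
\int_0^1dh(\partial_su)\,dt&=-\int_{u(s,\cdot)}\theta-\varepsilon\int_0^1|\nabla h|^2dt\\
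&\le2\kappa e(s)+(2\kappa\varepsilon^2-\varepsilon)\int_0^1|\nabla h|^2dt<2\kappa e(s).
\end{aligned}
\end{equation}
Applied to an $s$-independent solution, this shows that $N$ contains no $1$-periodic orbits. As $N$ is invariant under the flows, each of $x_\pm$ lies in $V$ or in $M\setminus\widehat V$. We must bound $E(u)$ when $x_-\subset V$ or $x_+\subset M\setminus\widehat V$. Replacing $h$ by $1-h$ and $u(s,t)$ by $u(-s,-t)$ preserves the equation on $N$ and interchanges these two cases. So we may assume that $\varphi(-\infty)=0$.

Since $dh(J\nabla h)=0$, both partial derivatives of $h\circ u$ are bounded by $\ell|\partial_su|$ wherever they exist. Hence
\begin{equation}\label{eq:osc}
|h(u(s,t))-\varphi(s)|\le\ell\sqrt{e(s)},\qquad\text{and}\qquad\varphi'(s)\le\ell\sqrt{e(s)}\ \text{ for almost every }s.
\end{equation}
Call $s$ \emph{fast} if $\ell\sqrt{e(s)}\ge\frac15$. The set of fast $s$ has measure at most $25\ell^2E(u)$. There are two cases.

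\begin{enumerate}
\item \underline{$\varphi$ attains the value $2/5$}: Then $\varphi$ goes from $\frac15$ to $\frac25$ on an interval where $\frac15\le\varphi\le\frac25$. At fast points of this interval, \eqref{eq:osc} gives $\varphi'\le5\ell^2e$. At the other points, \eqref{eq:osc} places the loop $u(s,\cdot)$ in the interior of $N$, and \eqref{eq:mean} gives $\varphi'\le2\kappa e$. Integrating, we obtain
\[
1/5\le\max\{5\ell^2,2\kappa\}\,E(u).
\]

\item \underline{$\varphi<2/5$ everywhere}: Put $N'=\{\frac35<h<1\}$ and $\Sigma=u^{-1}(N')$. By \eqref{eq:osc}, $s$ is fast whenever $(s,t)\in\Sigma$, so $\Sigma$ has measure at most $25\ell^2E(u)$. Extend $\varepsilon J\nabla h$ from $N$ to a vector field $Y$ on $M$ with $|Y|\le1$. The graph of $u|_\Sigma$ is holomorphic for the almost complex structure
\[
\widetilde J(v_s,v_t,v_M)=(-v_t,\ v_s,\ Jv_M+v_sY-v_tJY),
\]
which satisfies $\Omega(v,\widetilde Jv)\ge|v|^2-|v_M|\sqrt{v_s^2+v_t^2}\ge\frac12|v|^2$.

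Fix a positive $r\le r_0$ smaller than the distance from $\{h=\frac45\}$ to $M\setminus N'$. Since $u$ meets both $V$ and $M\setminus\widehat V$, its graph has a point where $h=\frac45$. Apply the monotonicity lemma in the ball of radius $r$ about this point. Over $\Sigma$, the area element of the graph is at most $1+\frac12(|\partial_su|^2+|\partial_tu|^2)\le2+2|\partial_su|^2$. Therefore
\[
c_0r^2\le\int_\Sigma\big(2+2|\partial_su|^2\big)\,ds\,dt\le(50\ell^2+2)\,E(u).
\]
\end{enumerate}
In both cases $E(u)$ is bounded below by a positive constant independent of $\varepsilon$, $H$ and $u$.
\end{proof}

\begin{thebibliography}{DGPZ24}

\bibitem[BT25]{BT} L.~Buhovsky and S.~Tanny, \emph{A local-to-global inequality for spectral invariants and an energy dichotomy for Floer trajectories}, J. Fixed Point Theory Appl. 27 (2025), Paper No.~3. arXiv:2212.01872.

\bibitem[CO18]{CO} K.~Cieliebak and A.~Oancea, \emph{Symplectic homology and the Eilenberg--Steenrod axioms}, Algebr. Geom. Topol. 18 (2018).

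\bibitem[DGPZ24]{DGPZ} A.~Dickstein, Y.~Ganor, L.~Polterovich and F.~Zapolsky, \emph{Symplectic topology and ideal-valued measures}, Selecta Math. 30 (2024).

\bibitem[FHS95]{FHS} A.~Floer, H.~Hofer and D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995).

\bibitem[GT23]{GT} Y.~Ganor and S.~Tanny, \emph{Floer theory of disjointly supported Hamiltonians on symplectically aspherical manifolds}, Algebr. Geom. Topol. 23 (2023). arXiv:2005.11096.

\bibitem[Hei12]{Hein} D.~Hein, \emph{The Conley conjecture for irrational symplectic manifolds}, J. Symplectic Geom. 10 (2012).

\bibitem[HLS16]{HLS} V.~Humili\`ere, F.~Le Roux and S.~Seyfaddini, \emph{Towards a dynamical interpretation of Hamiltonian spectral invariants on surfaces}, Geom. Topol. 20 (2016). arXiv:1502.03834.

\bibitem[HS95]{HS} H.~Hofer and D.~Salamon, \emph{Floer homology and Novikov rings}, in The Floer Memorial Volume, Progr. Math. 133, Birkh\"auser, 1995.

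\bibitem[Ish16]{Ish} S.~Ishikawa, \emph{Spectral invariants of distance functions}, J. Topol. Anal. 8 (2016).

\bibitem[MS12]{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[MSV24]{MSV} C.~Y.~Mak, Y.~Sun and U.~Varolgunes, \emph{A characterization of heaviness in terms of relative symplectic cohomology}, J. Topol. 17 (2024).

\bibitem[Oh05]{Oh05} Y.-G.~Oh, \emph{Construction of spectral invariants of Hamiltonian paths on closed symplectic manifolds}, in The Breadth of Symplectic and Poisson Geometry, Progr. Math. 232, Birkh\"auser, 2005.

\bibitem[Oh09]{Oh09} Y.-G.~Oh, \emph{Floer mini-max theory, the Cerf diagram, and the spectral invariants}, J. Korean Math. Soc. 46 (2009).

\bibitem[Pol14]{Pol} L.~Polterovich, \emph{Symplectic geometry of quantum noise}, Comm. Math. Phys. 327 (2014).

\bibitem[Sal99]{Sal} D.~Salamon, \emph{Lectures on Floer homology}, in Symplectic Geometry and Topology, IAS/Park City Math. Ser. 7, Amer. Math. Soc., 1999.

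\bibitem[Sch00]{Sch} M.~Schwarz, \emph{On the action spectrum for closed symplectically aspherical manifolds}, Pacific J. Math. 193 (2000).

\bibitem[Sey15]{Sey} S.~Seyfaddini, \emph{Spectral killers and Poisson bracket invariants}, J. Mod. Dyn. 9 (2015). arXiv:1405.3807.

\bibitem[Sik94]{Sik} J.-C.~Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in Holomorphic Curves in Symplectic Geometry, Progr. Math. 117, Birkh\"auser, 1994.

\bibitem[Tan22]{Tan} S.~Tanny, \emph{A max inequality for spectral invariants of disjointly supported Hamiltonians}, J. Symplectic Geom. 20 (2022). arXiv:2102.07487.

\bibitem[Ush10]{Ush10} M.~Usher, \emph{The sharp energy-capacity inequality}, Commun. Contemp. Math. 12 (2010).

\bibitem[Ush11]{Ush11} M.~Usher, \emph{Boundary depth in Floer theory and its applications to Hamiltonian dynamics and coisotropic submanifolds}, Israel J. Math. 184 (2011). arXiv:0903.0903.

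\bibitem[Var21]{Var} U.~Varolgunes, \emph{Mayer--Vietoris property for relative symplectic cohomology}, Geom. Topol. 25 (2021). arXiv:1806.00684.

\end{thebibliography}

\end{document}
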